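\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=30truemm,right=30truemm]{geometry}
\usepackage{hyperref}

\title[Effective ampleness of CM line bundles]{Effective ampleness of CM line bundles on the K-moduli of Calabi--Yau fibrations over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
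\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\db}{\delta_{\mathrm{base}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\length}{length}

\begin{document}

\begin{abstract}
We prove that the CM line bundle is ample on the K-moduli space of Calabi--Yau fibrations over curves of negative Kodaira dimension once the volume of the polarization exceeds an explicit bound. Besides the numerical data, the bound involves only the stability thresholds of the base and of a single fiber. The fibers are arbitrary, and the moduli space is neither normalized nor reduced. When all fibers are klt, we obtain a bound with the optimal constant. For smooth general fibers with trivial canonical bundle, degree $v$ and bounded middle Betti number, a volume of order $v^2$ suffices, and this order is optimal. Some bound is necessary: the CM line bundle of an ample polarization can have negative degree on a complete curve in the moduli space of rational elliptic surfaces.
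\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We give an explicit range of polarizations for which the CM line bundle is ample on the moduli space of Hashizume and Hattori \cite{HH1}.

\subsection{The K-moduli conjecture for Calabi--Yau fibrations}

Odaka's K-moduli conjecture (see \cite[Conjecture 1.1]{HH2}) predicts that K-polystable polarized varieties have quasi-projective moduli spaces, polarized by the CM line bundle. We study the following case.

Fix an integer $d\ge2$ and $u,v\in\QQ_{>0}$. Consider contractions $f\colon X\to\PP^1$, where $X$ is a projective klt variety of dimension $d$ and $K_X\sim_\QQ -u\xi$ for $\xi=f^*\cO(1)$. Let $A$ be an $f$-ample line bundle with $A^{d-1}\cdot\xi=v$, taken modulo $\xi$. By \cite{Hat22}, $f$ is uniformly adiabatically K-stable if and only if
\[
\db(f):=\frac2u\min_{p\in\PP^1}\lct(X;f^*p)>1 .
\]
This forces $u<2$. By \cite[Theorem 1.3]{HH1}, these objects form a separated Deligne--Mumford stack $\cM=\cM_{d,v,u,r}$ of finite type, where $r$ is an auxiliary index. Let $M$ be its coarse moduli space. The fibrations corresponding to closed points of a subspace $U\subset M$ are called the \emph{members} of $U$. For $w\in\QQ_{>0}$, let $A_w$ be the class in $A+\QQ\xi$ with $A_w^d=w$, and let $\Lambda_w\in\Pic_\QQ(M)$ be its CM line bundle.

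\begin{thm}[{\cite[Theorem 1.3]{HH2}}]\label{thm-HH}
Let $M_V\subset M$ be the part where the general fibers are Abelian varieties, or symplectic varieties smoothable to irreducible holomorphic symplectic manifolds with $b_2\ge5$. Then the seminormalization of $M_V$ is quasi-projective, and $\Lambda_w$ is ample on the normalization of $M_V$ for $w\gg0$.
\end{thm}

On each connected component, the bundle $\Lambda_{\mathrm{CM},t}$ of \cite{HH2} is $\Lambda_w$ for an increasing affine function $w$ of $t$.

\subsection{The size of the polarization}

Theorem \ref{thm-HH} is proved by identifying $\lim_{w\to\infty}\Lambda_w$ with the pullback of an ample class on a moduli space of quasimaps, and then using the openness of ampleness. This does not decide whether $\Lambda_w$ is ample for any given $w$. One might hope that it is ample whenever $A_w$ is. We will see that this is false, so the question is how large $w$ has to be.

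\subsection{Main results and key idea: boundaries on powers}

We write $\delta(F,A)$ for the stability threshold of a polarized klt variety.

\begin{thm}\label{main}
Let $U\subset M$ be a locally closed subspace, possibly non-normal and non-reduced. Let $1<\delta_0\le2$ and $\delta_1>0$ be rational numbers. Suppose that every member of $U$ satisfies $\db(f)\ge\delta_0$ and has at least one klt fiber $F$ with $\delta(F,A|_F)\ge\delta_1$. Put
\[
w_0:=\frac{d\,v\,(2-u)}{\delta_1}.
\]
\begin{enumerate}
\item The class $A_w$ is ample on every member of $U$ for $w>w_0$.
\item The CM line bundle $\Lambda_w$ is ample on $U$ for
\[
w>\sqrt{\frac{7d+1}{\delta_0-1}}\;w_0 .
\]
\item If every fiber $F$ of every member is klt with $\delta(F,A|_F)\ge\delta_1$, then $\Lambda_w$ is ample on $U$ for
\[
w>\sqrt{\frac{u}{2-u}}\;w_0=\frac{w_0}{\sqrt{\db-1}} .
\]
\end{enumerate}
Such $\delta_0$ and $\delta_1$ exist for $U=M$. In particular, $M$ is a quasi-projective scheme.
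\end{thm}

Thus the ampleness in Theorem \ref{thm-HH} becomes effective, and holds for all fibers without normalization. The bound is also uniform over infinitely many moduli spaces.

\begin{cor}\label{cor-uniform}
For positive integers $d\ge2$ and $n_0$ there is a constant $C(d,n_0)$ with the following property. For any $v,u,r$, let $U\subset M$ be the open subspace where the general fiber $F$ is smooth, $K_F\sim0$ and $b_{d-1}(F)\le n_0$. Then $\Lambda_w$ is ample on $U$ for all $w\ge C(d,n_0)\,v^2$.
\end{cor}

For Abelian fibers the constant therefore depends only on $d$. The next result shows to what extent these bounds are optimal.

\begin{thm}[= Examples \ref{ex-constant} and \ref{ex-negative}]\label{thm-sharp}
\leavevmode
\begin{enumerate}
\item For every $d\ge4$, statements (1) and (3) of Theorem \ref{main} become false if their bounds are multiplied by any constant less than one.
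\item For every $d\ge2$ and infinitely many $v$, there is a complete curve in $M_{d,v,1,r}$, parametrizing Abelian fibrations, with the following property. For $w=\frac{31d}{500(d-1)!}v^2$, the class $A_w$ is ample on every member, but $\Lambda_w$ has negative degree.
\end{enumerate}
In particular, the exponent of $v$ in Corollary \ref{cor-uniform} is optimal in every dimension.
\end{thm}

\begin{rem}
We do not determine the best constant in Theorem \ref{main}(2). For $d\ge4$, Example \ref{ex-constant} shows that $7d+1$ cannot be replaced by a number less than one. We also do not prove Corollary \ref{cor-uniform} for singular general fibers.
\end{rem}

The proof does not use quasimaps. A linear system $V$ on $X$ has no distinguished member. However, an $SL(V)$-invariant tensor in $V^{\otimes N}$ defines a divisor on $X^N$, and this construction works in families over any base. For large $N$, the singularities of such a divisor are governed by $\delta$-invariants. Combining the divisors coming from $\xi$ and from $A_w$, we turn $X^N$ into a stable pair. This maps $M$ itself to projective moduli spaces, and the pullbacks of their CM line bundles can be computed.

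To make the resulting criterion explicit, we must control valuations centered on arbitrarily singular fibers of $f$. The main estimate is an inequality of Arakelov type, Proposition \ref{prop-arakelov}. It bounds the relative $S$-invariants of all these valuations in terms of the stability threshold of one fiber.

\subsection{Related works}

Hattori \cite{Hat23} proved the ampleness of $\Lambda_w$, $w\gg0$, on proper subspaces of $M$. In \cite{Hat26} he treated Kodaira dimension one. There he used \cite{BFMT} to allow general fibers in the normal locus of the moduli space of Calabi--Yau varieties; the conclusions again concern (semi)normalizations and sufficiently large polarizations. Jiang \cite{Jia26} proved the quasi-projectivity of the normalized moduli space of polarized klt good minimal models. For projective moduli of log Calabi--Yau fibrations over curves see \cite{IZ26}, and for wall crossing of quasimaps see \cite{HM26}.

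The use of fiber powers to prove positivity is due to Viehweg \cite{Vie95}. Codogni and Patakfalvi \cite{CP21} combined it with the $\delta$-invariant, and Theorem \ref{main}(1) is a nefness threshold of the kind they introduced. Determinant divisors on $X^N$ come from Berman's Gibbs stability \cite{Ber18}, and were compared with $\delta$ in \cite{FO18}. We replace the determinant by a general invariant tensor. The use of the arithmetic--geometric mean inequality to pass from Hermitian norms to basis type divisors follows \cite{RTZ21}.

\subsection{Structure of the paper}

Section \ref{sec-pre} recalls the results we use and computes $\Lambda_w$ exactly. Section \ref{sec-powers} constructs boundaries on powers and derives a valuative criterion for the ampleness of $\Lambda_w$. Section \ref{sec-effective} verifies the criterion and proves Theorem \ref{main} and Corollary \ref{cor-uniform}. Section \ref{sec-examples} contains the examples.

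\section{Preliminaries}\label{sec-pre}

We work over $\CC$.

\subsection*{Notations and conventions}
\begin{enumerate}
\item Base stacks are separated Deligne--Mumford stacks of finite type. We identify $\QQ$-line bundles on such a stack with those on its coarse moduli space. They are written additively, and pullbacks are often omitted.
\item A sequence of $\QQ$-line bundles \emph{converges} if it lies in a finite-dimensional subspace of $\Pic_\QQ$ and converges there. In such a subspace the ample classes form an open convex cone, which is stable under adding semiample classes. Hence
\begin{equation}\label{eq-limit}
\text{an ample class plus a limit of semiample classes is ample.}
\end{equation}
No properness is needed for this.
\item A \emph{family} $g\colon\cY\to\cS$ is a flat projective morphism of pure relative dimension $n$. We treat the connected components of $\cS$ separately. It is a \emph{klt family} if its fibers are klt varieties and some $\omega^{[r]}_{\cY/\cS}$ is a line bundle. We write $\cY^N$ for the $N$-th fiber power, and $L^{\boxtimes N}$ for the sum of the pullbacks of $L$ from its factors.
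\item We write $\langle L_0,\dots,L_n\rangle_g=\det Rg_*\prod_i(L_i-\cO)$ for the Deligne pairing \cite{Elk89,Duc05}. For a $g$-ample $\QQ$-line bundle $L$ and large divisible $k$, put
\[
\mu_k(L):=\frac{\det g_*\cO(kL)}{k\operatorname{rank}g_*\cO(kL)},\qquad
h_g(L):=\frac{\langle L^{n+1}\rangle_g}{(n+1)L_s^n}.
\]
The Knudsen--Mumford expansion \cite{KM76} gives $\mu_k(L)\to h_g(L)$. Consequently
\begin{equation}\label{eq-h}
h(cL+g^*G)=c\,h(L)+G,\qquad h(L^{\boxtimes N})=N\,h(L).
\end{equation}
\end{enumerate}

\subsection{Stability thresholds}

Let $Y$ be a projective klt variety and $E$ a prime divisor over $Y$, with log discrepancy $A_Y(E)$. For a $\rho$-dimensional space $V$ of sections of a line bundle, let $S(V;E)$ be the maximum of $\frac1\rho\sum_i\ord_E(s_i)$ over all bases $(s_i)$ of $V$. For an ample $\QQ$-line bundle $L$, put
\[
S_L(E):=\lim_k\tfrac1kS(H^0(kL);E),\qquad \delta(Y,L):=\inf_E\frac{A_Y(E)}{S_L(E)} .
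\]
By \cite[Corollary 3.6]{BJ20}, for $\epsilon>0$ and all large $k$ with $kL$ Cartier,
\begin{equation}\label{eq-BJ}
S(H^0(kL);E)\le(1+\epsilon)\,k\,S_L(E)\quad\text{for every }E.
\end{equation}
Let $\alpha(Y,L)$ be the infimum of $\lct(Y;D)$ over effective $D\sim_\QQ L$. Then $\alpha\le\delta$, and $\alpha(Y^N,L^{\boxtimes N})=\alpha(Y,L)$ by \cite[Proposition 8.11]{KP17}. In a polarized klt family, $\alpha$ has a positive lower bound by \cite[Theorem B]{BL22}.

If $f\colon X\to\PP^1$ is a contraction and $E$ is a prime divisor over $X$, we put
\[
m(E):=\max_{p\in\PP^1}\ord_E(f^*p).
\]
Then $S(f^*H^0(\cO(2));E)=m(E)$. For a member of $M$, the condition $\db(f)\ge\delta_0$ reads
\begin{equation}\label{eq-base}
A_X(E)\ge\tfrac12u\delta_0\,m(E)\quad\text{for every }E.
\end{equation}
Log canonical thresholds take finitely many values in a family of finite type. So \eqref{eq-base} holds on all of $M$ for some $\delta_0>1$. The lower bound for $\alpha$, applied to the family of all klt fibers, gives a number $\delta_1$ as in Theorem \ref{main} for $U=M$.

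\subsection{Stable pairs and klt-trivial fibrations}

\begin{thm}[{\cite[Chapter 8]{Kol23}, \cite{Fuj18,KP17}, \cite[Theorem 1.2]{PX17}}]\label{thm-ksba}
Marked stable pairs with fixed dimension, coefficients and volume form a proper Deligne--Mumford stack with a projective coarse moduli space. The relative log canonical class $K+\Delta$ of the universal family is nef, and $\cH:=h(K+\Delta)$ is ample.
\end{thm}

We apply this to klt families with a boundary $\Delta$ that is a positive rational combination of relative effective Cartier divisors, such that the pairs are fiberwise klt and $K+\Delta$ is relatively ample. Listing one of the divisors several times, we may assume that $r$ divides the common denominator of the coefficients. Such a family is then stable in the sense of \cite{Kol23}, over any base.

\begin{thm}[{\cite[Lemma 7]{KX20}}]\label{thm-KX}
Let $(Y,\Delta)$ be a projective klt pair over a function field with $K_Y+\Delta\sim_\QQ0$, and let $D$ be an effective ample $\QQ$-divisor. After a finite field extension, these extend to a family $(\cY,\Delta,D)$ over a smooth projective variety $T$ such that $K_{\cY/T}+\Delta\sim_{\QQ,T}0$ and $(\cY,\Delta+\epsilon D)\to T$ is stable for all small $\epsilon>0$.
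\end{thm}

\begin{thm}[{\cite[Theorem 3.3]{Amb05}}]\label{thm-ambro}
Let $g\colon(\cY,\Delta)\to T$ be a locally stable family over a smooth projective variety, with connected klt general fiber and $K_{\cY/T}+\Delta\sim_\QQ g^*\lambda_T$. If $\lambda_T$ is not big, then a general point of $T$ lies on a curve over which the general fibers are mutually isomorphic.
\end{thm}

To match this with \cite{Amb05}, note that the discriminant vanishes on every smooth model of $T$, so that $\lambda_T$ represents the moduli b-divisor.

\begin{thm}[{\cite[Theorem 1.4]{Bir17}}]\label{thm-birkar}
The augmented base locus of a nef $\QQ$-line bundle on a projective scheme is the union of the subvarieties on which it is not big.
\end{thm}

\begin{lem}\label{lem-countable}
For a projective variety $Y$ and $N\ge1$, at most countably many members of $M$ satisfy $X^N\cong Y$.
\end{lem}

\begin{proof}
A contraction $Y\to X$ is determined by the numerical class of the pullback of an ample divisor. So there are countably many possible $X$, and $X$ determines $f$. It remains to show that algebraically equivalent ample line bundles on $X$ differ by an automorphism (cf.\ \cite[\S6]{Hat23}). A combination $\Delta$ of general fibers makes $(X,\Delta)$ a klt Calabi--Yau pair. By \cite[\S4]{Xu20}, $\mathrm{Aut}^0(X,\Delta)$ is an Abelian variety of dimension $h^1(\cO_X)$. For ample $A$, the homomorphism $g\mapsto g^*A-A$ to $\Pic^0(X)$ has an affine, hence finite, kernel. Thus it is surjective.
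\end{proof}

\subsection{The CM line bundle on the K-moduli space}

Let $\cX\xrightarrow{f}\cC\xrightarrow{\varpi}\cM$ be the universal object and $\pi=\varpi\circ f$. Here $\pi$ is a klt family and $\varpi$ is smooth with fibers $\PP^1$. The morphism $f$ is flat by the fiberwise criterion, and $K_{\cX/\cM}$ is the pullback of a $\QQ$-line bundle on $\cC$. Put $\xi:=-\frac12K_{\cC/\cM}$ and $e:=2-u$. We define $\lambda\in\Pic_\QQ(M)$ by
\begin{equation}\label{eq-lambda}
K_{\cX/\cM}=-u\xi+\lambda,\qquad\text{equivalently}\qquad K_{\cX/\cC}=e\xi+\lambda .
\end{equation}
The polarization is represented \'etale locally by a line bundle $A$, up to pullbacks from $\cC$. Fix $k\gg0$ and let $\rho$ be the rank of $f_*\cO(kA)$. The line bundle $k\rho A-f^*\det f_*\cO(kA)$ is canonically independent of the representative. Dividing by $k\rho$, we get a global $\QQ$-line bundle $\mathcal A$ on $\cX$. For $\tau\in\QQ$ put
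\[
L_\tau:=\mathcal A-h_f(\mathcal A)+\tau\xi,\qquad
\vartheta:=\frac{\langle L_0^{d+1}\rangle_\pi}{d(d+1)v}.
\]
On each member $L_\tau^d=dv\tau$, so $L_\tau=A_w$ for $w=dv\tau$.

\begin{prop}\label{prop-formula}
If $L_\tau$ is $\pi$-ample over a subspace of $M$ and $w=dv\tau$, then on this subspace $h_\pi(L_\tau)=\vartheta/\tau$ and
\begin{equation}\label{eq-CM}
\Lambda_w=\frac1w\Bigl(\langle K_{\cX/\cM},L_\tau^d\rangle+\frac{duv}{(d+1)w}\langle L_\tau^{d+1}\rangle\Bigr)
=\lambda+\frac{u}{\tau^2}\,\vartheta .
\end{equation}
The second equality holds for all $w>0$, and we use it to define $\Lambda_w$ in general.
\end{prop}

\begin{proof}
The class $\langle\xi,\xi\rangle_\varpi$ vanishes, since it is pulled back from $BPGL_2$. As $\langle L_\tau^d\rangle_f=dv\tau\xi$, the projection formula gives
$\langle\xi,L_\tau^d\rangle_\pi=\langle\xi,dv\tau\xi\rangle_\varpi=0$ for all $\tau$. Hence $\langle L_\tau^{d+1}\rangle$ does not depend on $\tau$, and $\langle K_{\cX/\cM},L_\tau^d\rangle=w\lambda$. This proves everything except the first equality in \eqref{eq-CM}.

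The CM line bundle is defined by the first two coefficients of the Knudsen--Mumford expansion $\det R\pi_*\cO(kL)=b_0k^{d+1}+b_1k^d+\cdots$. We have $(d+1)!\,b_0=\langle L^{d+1}\rangle$, and the first equality amounts to
\begin{equation}\label{eq-b1}
-2\,d!\,b_1=\langle K_{\cX/\cM},L^d\rangle .
\end{equation}
This is known over normal bases \cite[Appendix]{CP21}. We check it over an arbitrary base $\cS$, for a sufficiently $\pi$-ample line bundle $L$. For a coherent sheaf $\cF$ flat over $\cS$, put $I(\cF):=\det R\pi_*\bigl((\cF-\cO)(\cO-L^{-1})^d\bigr)$. Write $\omega=\omega_{\cX/\cS}$. Relative duality gives $\det R\pi_*\omega(kL)=b_0k^{d+1}-b_1k^d+\cdots$, so $I(\omega)=-2\,d!\,b_1$. It remains to see that $I(\omega^{[r]})=rI(\omega)$.

Let $P\to\cS$ be the bundle of $d$-tuples of divisors in $|L|$. Let $P^\circ\subset P$ be the open set where they meet in a finite subscheme $Z$ of the smooth locus. Its complement has codimension at least two in each fiber. So restriction to $P^\circ$ is injective on $\Pic(P)=\Pic(\cS)\oplus\mathbb Z^d$. If $\cF$ is invertible on the smooth locus of $\pi$, the Koszul complex shows that the norm of $\cF|_Z$ along $Z\to P^\circ$ extends to a line bundle on $P$ whose component in $\Pic(\cS)$ is $I(\cF)$. Since the norm is multiplicative, \eqref{eq-b1} follows.
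\end{proof}

The middle expression in \eqref{eq-CM} is unchanged if a class from the base is added to $L_\tau$.

\section{Boundaries on powers}\label{sec-powers}

\subsection{Invariant tensors}

\begin{lem}\label{lem-invariants}
Let $Y$ be a projective klt variety. Let $V_i$ be finitely many base point free spaces of sections of line bundles on $Y$, and let $0\le c_i<1$ be rational. Suppose that for some $\epsilon>0$,
\[
A_Y(E)\ge(1+\epsilon)\sum_ic_iS(V_i;E)\quad\text{for every }E .
\]
Then for every large $N$ divisible by all $\dim V_i$, and general $P_i\in(V_i^{\otimes N})^{SL(V_i)}$, the pair $(Y^N,\sum_ic_i\dv P_i)$ is klt.
\end{lem}

\begin{proof}
We may assume that all $c_i>0$. We begin with two estimates on $\CC^\rho$, for $N$ divisible by $\rho$. For $z=(z_1,\dots,z_N)\in(\CC^\rho)^N$ put
\[
\Phi(z):=\max\prod_{J}\bigl|\det(z_l)_{l\in J}\bigr| .
\]
Here the maximum is over all partitions of $\{1,\dots,N\}$ into sets $J$ of size $\rho$. Constants $C$ may depend on $N$.

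\emph{Step 1.} We claim that
\begin{equation}\label{eq-KN}
\iota(z):=\inf_{g\in SL_\rho}\prod_l|gz_l|\le C\,\Phi(z).
\end{equation}
Let $\mathcal K$ be the compact set of tuples of unit vectors with $\iota=1$. If $\iota(z)>0$, take a minimizing sequence of elements $g$, rescale the vectors $gz_l$ to length one, and pass to a limit. We get $z'\in\mathcal K$ with $\Phi(z')=\Phi(z)/\iota(z)$. So it suffices to show that $\Phi>0$ on $\mathcal K$.

For $z'\in\mathcal K$, a subspace of dimension $j$ contains at most $jN/\rho$ of the $z'_l$. Otherwise a one-parameter subgroup contracting this subspace would give $\iota(z')=0$. By the Rado--Horn theorem \cite{Hor55}, this condition implies that the $z'_l$ can be partitioned into $N/\rho$ bases. Hence $\Phi(z')>0$.

\emph{Step 2.} Let $\Omega\subset GL_\rho$ be the compact set of matrices within operator distance $\frac12$ of a unitary matrix. Put $G_\omega(y):=\prod_j|(\omega y)_j|^{1/\rho}$. We claim that for $c'>c>0$, large $N$ and unit vectors $z_l$,
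\begin{equation}\label{eq-average}
\Phi(z)^{-2c}\le C\int_\Omega\prod_lG_\omega(z_l)^{-2c'}\,d\omega .
\end{equation}
Write $g\in SL_\rho$ as $k_1ak_2$, with $k_1,k_2$ unitary and $a=\operatorname{diag}(a_1\ge\dots\ge a_\rho>0)$. Let $B_g\subset\Omega$ be the ball of radius $a_\rho/2a_1$ around $k_2$. Since $a_\rho\ge a_1^{1-\rho}$, its volume is at least $C^{-1}a_1^{-2\rho^3}$. For $\omega\in B_g$ and a unit vector $y$,
\[
a_j|(\omega y)_j|\le|gy|+\tfrac12a_\rho\le2|gy|,\qquad |(\omega y)_j|\le2 .
\]
Therefore $G_\omega(y)\le2|gy|$ and $a_1G_\omega(y)^\rho\le2^\rho|gy|$. Choose $0<\theta<1$ with $c(1+\theta(\rho-1))\le c'$. Interpolating the two inequalities with weights $1-\theta$ and $\theta$, we get
\[
|gy|^{-2c}\le C\,a_1^{-2c\theta}\,G_\omega(y)^{-2c'} .
\]
Take the product over $y=z_1,\dots,z_N$ and average over $B_g$. This gives
\[
\prod_l|gz_l|^{-2c}\le C\,a_1^{2\rho^3-2c\theta N}\int_\Omega\prod_lG_\omega(z_l)^{-2c'}d\omega ,
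\]
with $C$ independent of $g$. For $N\ge\rho^3/c\theta$ the power of $a_1$ is at most one. Now \eqref{eq-average} follows from \eqref{eq-KN}.

\emph{Step 3.} Choose rational numbers $c_i<c_i'<(1+\epsilon)c_i$ and a basis of each $V_i$. A matrix $\omega_i\in GL(V_i)$ gives another basis. Let $D_{\omega_i}$ be the average of the divisors of its elements. By assumption $(Y,\sum c_i'D_{\omega_i})$ is klt for all $(\omega_i)$, and hence so is its $N$-th power. By inversion of adjunction, the total space of this family of pairs on $Y^N\times\prod GL(V_i)$ is klt.

Metrize the line bundles so that the chosen basis of $V_i$ evaluates at each point of $Y$ to a unit vector, which is well defined up to a phase. The klt property says that the product over $i$ of the right hand sides of \eqref{eq-average} is integrable on $Y^N$, for the measure given locally by a generator of a pluricanonical sheaf. So $\prod_i\Phi_i^{-2c_i}$ is integrable. The products of determinants defining $\Phi_i$ are $SL(V_i)$-invariant tensors. Thus $(Y^N,\prod\mathfrak a_i^{c_i})$ is klt, where $\mathfrak a_i$ is the base ideal of the invariant tensors. Since $c_i<1$, Bertini's theorem on a log resolution of these ideals finishes the proof.
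\end{proof}

\subsection{Construction in families}

\begin{prop}\label{prop-boundary}
Let $g\colon\cY\to\cS$ be a klt family and $L$ a $g$-ample $\QQ$-line bundle. Let $W$ be a vector bundle on $\cS$ with torsion determinant. Let $g^*W\to H$ be a surjection onto a line bundle which embeds each $W_s$ in $H^0(\cY_s,H)$. Let $0\le b<1$ and $c>0$ be rational. Suppose that for some $\epsilon>0$,
\[
A_{\cY_s}(E)\ge(1+\epsilon)\bigl(b\,S(W_s;E)+c\,S_{L}(E)\bigr)
\]
for all closed points $s$ and all $E$ over $\cY_s$. Then for any $k_0$ there exist $N$, an average $\mu$ of finitely many $\mu_k(L)$ with $k\ge k_0$, and positive rational combinations $\Gamma$ and $D$ of relative effective Cartier divisors on $\cY^N$, such that
\[
\Gamma\sim_\QQ H^{\boxtimes N},\qquad D\sim_\QQ L^{\boxtimes N}-N\mu,
\]
and all fibers of $(\cY^N,b\Gamma+cD)\to\cS$ are klt.
\end{prop}

\begin{proof}
Let $k\ge k_0$ be large and divisible, and let $V=g_*\cO(kL)$ have rank $\rho$. A nonzero tensor $P\in((\CC^\rho)^{\otimes N})^{SL_\rho}$ defines a subbundle $(\det V)^{N/\rho}\subset V^{\otimes N}$. Hence it defines a relative effective Cartier divisor $\dv P$ on $\cY^N$, and
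\[
D_P:=\tfrac1k\dv P\sim_\QQ L^{\boxtimes N}-N\mu_k(L).
\]
In the same way, a nonzero invariant tensor $Q$ for $W$ gives $\Gamma_Q\sim_\QQ H^{\boxtimes N}$.

Choose a rational $\epsilon'>0$ with $(1+\epsilon')^3\le1+\epsilon$ and $(1+\epsilon')b<1$. Call $(k,N,P,Q)$ \emph{good} at $s$ if $(\cY_s^N,(1+\epsilon')(b\Gamma_Q+cD_P))$ is klt. This is an open condition on $s$. By \eqref{eq-BJ} and Lemma \ref{lem-invariants}, for any finite set of closed points there is a datum that is good at all of them.

We choose data one after another. At each stage, let $Z_i$ be the closed set where at least $i$ of the data chosen so far are not good. We take the next datum to be good at one point of each irreducible component of each $Z_i$, $i\ge0$. By induction $\dim Z_i\le\dim\cS-i$. So for any $q$ we obtain $q$ data such that at each point at most $\dim\cS$ of them are not good. Products of klt pairs are klt. Replacing the tensors by tensor powers, we may therefore assume that all the data have the same $N$.

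Let $\Gamma$ and $D$ be the averages of the divisors $\Gamma_Q$ and $D_P$. Let $\alpha_0>0$ be a lower bound for $\alpha(\cY_s,bH+cL)$. For a prime divisor $G$ over $\cY_s^N$, the product formula for $\alpha$ gives
\[
\ord_G(b\Gamma+cD)\le\Bigl(\frac1{1+\epsilon'}+\frac{\dim\cS}{q\alpha_0}\Bigr)A_{\cY_s^N}(G).
\]
The coefficient on the right is less than one for large $q$.
\end{proof}

For the family $\pi\colon\cX\to\cM$ we always take $H=2\xi$ and $W=\varpi_*\cO(2\xi)$. The determinant of $W$ is pulled back from $BPGL_2$, so it is trivial, and $S(W_s;E)=m(E)$.

\subsection{Positivity of the adiabatic limit}

\begin{thm}\label{thm-lambda}
The space $M$ is a quasi-projective scheme, and $\lambda$ is ample on $M$.
\end{thm}

\begin{proof}
We may assume that $M$ is connected. Fix a $\pi$-ample class $L$. By \eqref{eq-base} and the lower bound for $\alpha$, Proposition \ref{prop-boundary} applies with $b=u/2$ and some small $c>0$. By \eqref{eq-lambda},
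\[
K_{\cX^N/\cM}+b\Gamma\sim_\QQ N\lambda .
\]
So $(\cX^N,b\Gamma+\epsilon D)$ is a stable family for rational $0<\epsilon\le c$. It defines a morphism from $M$ to a projective moduli space $P_\epsilon$ of stable pairs. By \eqref{eq-h}, the ample class $\cH_\epsilon$ of $P_\epsilon$ pulls back to $N\lambda+\epsilon h(D)$.

Apply Theorem \ref{thm-KX} at the generic point of each irreducible component of $M$. We get finitely many families over projective varieties $T$, with $K+b\Gamma\sim_\QQ\lambda_T$. Fix $\epsilon\le c/2$ so small that all of them are stable for every coefficient of $D$ in $(0,2\epsilon]$.

The morphism $M\to P_\epsilon\times P_{2\epsilon}$ is separated, and it is quasi-finite by Lemma \ref{lem-countable}. By Zariski's main theorem, $M$ is a dense open subscheme of a scheme $\overline M$ that is finite over $P_\epsilon\times P_{2\epsilon}$. The class $\overline\lambda:=2\cH_\epsilon-\cH_{2\epsilon}$ restricts to $N\lambda$ on $M$ and pulls back to $\lambda_T$ on $T$. The class $\lambda_T$ is nef, as it is the limit of the nef classes $\lambda_T+\epsilon'h(D)$ for $\epsilon'\to0$. The images of the varieties $T$ cover the image of $\overline M$. Hence $\overline\lambda$ is nef on $\overline M$.

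Let $Z\subset\overline M$ be a subvariety meeting $M$. Choose a smooth projective variety $T'$ mapping to some $T$, and generically finite onto the image of $Z$ in $P_\epsilon\times P_{2\epsilon}$. The general fibers of the family over $T'$ are the klt pairs $(X^N,b\Gamma)$, where $X$ is a member of $Z\cap M$. If $\overline\lambda|_Z$ were not big, Theorem \ref{thm-ambro} would give uncountably many members with isomorphic $X^N$. This contradicts Lemma \ref{lem-countable}.

By Theorem \ref{thm-birkar}, the augmented base locus of $\overline\lambda$ on the scheme $\overline M$ is disjoint from $M$. So on $M$ the class $\lambda$ is the sum of an ample class and a semiample class.
\end{proof}

\subsection{A valuative criterion for ampleness}

\begin{thm}\label{thm-criterion}
Let $U\subset M$ be a locally closed subspace. Let $\sigma>\tau_0>0$ and $c>0$ be rational numbers with $c(\sigma-\tau_0)\le u$. Suppose that on every member of $U$ the class $L_{\tau_0}$ is nef and
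\begin{equation}\label{eq-criterion}
A_X(E)-\frac u2m(E)\ \ge\ c\Bigl(S_{L_\sigma}(E)-\frac{\sigma-\tau_0}2m(E)\Bigr)\quad\text{for every }E .
\end{equation}
Then $\lambda+x\vartheta$ is ample on $U$ for all rational $x$ with $0\le x<c\bigl(\frac1{\tau_0}-\frac1\sigma\bigr)$.
\end{thm}

\begin{proof}
Put $a:=u-c(\sigma-\tau_0)\in[0,u)$. Then \eqref{eq-criterion} says that $A_X\ge\frac a2m+cS_{L_\sigma}$. Take $\delta_0>1$ as in \eqref{eq-base}. For rational $0<\epsilon\ll t\ll1$, put
\[
a':=\frac{(1-t)a+tu\delta_0}{1+\epsilon},\qquad c':=\frac{(1-t)c}{1+\epsilon},\qquad \tau':=\sigma-\frac{u-a'}{c'} .
\]
Then $A_X\ge(1+\epsilon)(\frac{a'}2m+c'S_{L_\sigma})$ and $a'<2$. Moreover $a'+c'(\sigma-\tau_0)>u$, that is, $\tau'>\tau_0$. So $L_{\tau'}$ is $\pi$-ample over $U$.

Apply Proposition \ref{prop-boundary} to $L_\sigma$, with coefficients $a'/2$ and $c'$. We have
\[
K_{\cX^N/\cM}+\tfrac{a'}2\Gamma+c'D\sim_\QQ c'L_{\tau'}^{\boxtimes N}+N(\lambda-c'\mu),
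\]
so we obtain a stable family over $U$. By Theorem \ref{thm-ksba}, \eqref{eq-h} and Proposition \ref{prop-formula}, the class $\lambda+c'(\vartheta/\tau'-\mu)$ is semiample on $U$. As $k_0\to\infty$, the class $\mu$ converges to $\vartheta/\sigma$. Letting also $t\to0$, we see that $\lambda+c(\frac1{\tau_0}-\frac1\sigma)\vartheta$ is a limit of semiample classes. We conclude by Theorem \ref{thm-lambda} and \eqref{eq-limit}.
\end{proof}

\begin{rem}
Consider the case $c(\sigma-\tau_0)=u$. It shows that if $c\le\delta(X,A_{w_1})$ and $K_X+cA_{w_1}$ is ample for all members of $U$, then $\Lambda_w$ is ample on $U$ for all $w\ge w_1$. Unlike special K-stability in \cite{Hat23}, this condition involves no J-stability.
\end{rem}

\section{The effective range}\label{sec-effective}

\subsection{Relative $S$-invariants}

In this subsection $f\colon X\to\PP^1$ is any contraction from a projective klt variety of dimension $d\ge2$, and $A$ is an $f$-ample line bundle of fiber degree $v$. As before, $L_\tau$ is the class in $A+\QQ\xi$ with $L_\tau^d=dv\tau$. Let $\cE_k:=f_*\cO(kA)$ have rank $\rho_k$, and put $\nu_k:=\deg\cE_k/k\rho_k$. By Riemann--Roch, $\nu_k\to\nu:=A^d/dv$, and $L_\tau=A+(\tau-\nu)\xi$.

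\begin{defn}
Let $E$ be a prime divisor over $X$ whose center meets $f^{-1}(p)$. Put
\[
S_{p,k}(E):=\frac1{k\rho_k}\max\sum_i\ord_E(e_i),\qquad S_p(E):=\limsup_kS_{p,k}(E),
\]
where $(e_i)$ runs over the bases of the $\cO_p$-module $\cE_{k,p}$.
\end{defn}

\begin{lem}\label{lem-klt-fiber}
If $F=f^{-1}(p)$ is klt, then $A_X(E)\ge m(E)+\delta(F,A|_F)\,S_p(E)$.
\end{lem}

\begin{proof}
Let $c<\delta(F,A|_F)$ and $k\gg0$. A basis $(e_i)$ of $\cE_{k,p}$ restricts to a basis of $H^0(F,kA)$. By \eqref{eq-BJ} and inversion of adjunction, $(X,F+\frac c{k\rho_k}\sum\dv e_i)$ is lc near $F$.
\end{proof}

\begin{lem}\label{lem-S}
Suppose that $L_{\tau_0}$ is nef and $\sigma>\tau_0>0$. Then
\[
S_{L_\sigma}(E)-\frac{\sigma-\tau_0}2m(E)\le\Bigl(1+\frac{(d-1)\tau_0}{\sigma}\Bigr)\Bigl(S_p(E)+\frac{\tau_0}2m(E)\Bigr).
\]
\end{lem}

\begin{proof}
For large divisible $k$, write $f_*\cO(kL_\sigma)=\bigoplus_{i=1}^{\rho_k}\cO(k(\sigma+a_i))$. The mean of the $a_i$ tends to zero. The class $L_{-a_i}$ is effective, so
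\[
0\le L_{\tau_0}^{d-1}\cdot L_{-a_i}=v\bigl((d-1)\tau_0-a_i\bigr).
\]
Serre vanishing for the ample classes $L_\tau$, $\tau>\tau_0$, gives $a_i\ge-\tau_0-o(1)$. Thus $(a_i+\tau_0)((d-1)\tau_0-a_i)\ge-o(1)$, and the mean of the $a_i^2$ is at most $(d-1)\tau_0^2+o(1)$.

Let $t$ be a local parameter at $p$. For $s\in H^0(kL_\sigma)$, let $j(s)$ be its order of vanishing at $p$ as a section of the vector bundle above. Choose a basis of $H^0(kL_\sigma)$ compatible with both filtrations $j$ and $\ord_E$. It computes $S(H^0(kL_\sigma);E)$. For fixed $j$, the sections $t^{-j}s$ with $j(s)=j$ form part of a basis of $\cE_{k,p}$. So their orders along $E$ add up to at most $k\rho_kS_{p,k}(E)$. Since $0\le j\le k(\sigma+(d-1)\tau_0)$, we get
\[
\sum_s\ord_E(s)\le m(E)\sum_i\binom{k(\sigma+a_i)+1}2+\bigl(k(\sigma+(d-1)\tau_0)+1\bigr)k\rho_kS_{p,k}(E).
\]
Divide by $k\,h^0(kL_\sigma)=k^2\rho_k(\sigma+o(1))$ and let $k\to\infty$. We obtain
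\[
S_{L_\sigma}(E)\le\frac{m(E)}2\Bigl(\sigma+\frac{(d-1)\tau_0^2}\sigma\Bigr)+\Bigl(1+\frac{(d-1)\tau_0}\sigma\Bigr)S_p(E),
\]
which is the assertion.
\end{proof}

\subsection{One fiber controls all fibers}

\begin{prop}\label{prop-arakelov}
Suppose in addition that $K_{X/\PP^1}\sim_\QQ e\xi$, and that some fiber $F$ is klt with $\delta(F,A|_F)\ge\delta_1$. Then $L_{e/\delta_1}$ is nef. Moreover, for every $p\in\PP^1$ and every $E$ with center in $f^{-1}(p)$,
\begin{equation}\label{eq-arakelov}
S_p(E)\le\frac d{\delta_1}\bigl(A_X(E)+(3e-1)\,m(E)\bigr).
\end{equation}
\end{prop}

\begin{proof}
Write $m=m(E)$ and $S=S_p(E)$, and let $t$ be a local parameter at $p$. We first note that $S<\infty$. On the normal graded ring $\bigoplus_k\cE_{k,p}$, the function $k+\ord_E$ defines a divisorial valuation centered at the homogeneous maximal ideal $\mathfrak m$. An element of a basis of $\cE_{k,p}$ does not lie in $\mathfrak m^{k+1}$. By Izumi's theorem \cite{Ree89}, its order along $E$ is $O(k)$.

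\emph{Step 1: a pair on the fiber power.} Fix a rational $0<c<\delta_1$ and $k\gg0$. By \eqref{eq-BJ} and Lemma \ref{lem-invariants}, for large divisible $N$ there is an invariant tensor $P$ such that $(F^N,\frac ck\dv P)$ is klt. Applied to $\cE_k$, it defines an effective divisor $D=\frac1k\dv P\sim_\QQ A^{\boxtimes N}-N\nu_k\xi$ on the $N$-th fiber power of $X$ over $\PP^1$.

This fiber power is integral and Cohen--Macaulay. It is a local complete intersection in codimension one, because $X$ is smooth in codimension one. Let $Y$ be its normalization and $\mathfrak C\ge0$ the conductor, which is vertical. Put $\Delta:=\mathfrak C+cD$. Then
\[
\mathcal L:=K_{Y/\PP^1}+\Delta\sim_\QQ cA^{\boxtimes N}+N(e-c\nu_k)\xi .
\]
The pair $(Y,\Delta)$ is klt near $F^N$, hence over the generic point of $\PP^1$. The diagonal lifts to a morphism $X\to Y$.

\emph{Step 2: a divisor over $Y$.} Take a resolution of $X$ on which $E$ appears. Near a general point of $E$ choose analytic coordinates $(z,y)$ with $t=z^m$. The fiber power of this chart is given by $z_1^m=\dots=z_N^m$. Its branch $z_1=\dots=z_N$ is smooth and contains the diagonal. Let $G$ be the prime divisor over $Y$ given by $z_1=0$ on this branch. Then $\ord_G$ restricts to $\ord_E$ on each factor, and $G$ restricts to $E$ on the diagonal.

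A local generator of $rK_{X/\PP^1}$ is a unit times $(z^{A_X(E)-m}dy)^r$. The relative canonical sheaf of the branch is generated by $z_1^{1-m}dy_1\cdots dy_N$. Hence
\[
A_{(Y,\mathfrak C)}(G)=N(A_X(E)-m)+m .
\]
In any basis $(e_i)$ of $\cE_{k,p}$, each monomial of $P$ contains each $e_i$ exactly $N/\rho_k$ times. So $\ord_GD\ge NS_{p,k}(E)$, and
\begin{equation}\label{eq-x}
-A_{(Y,\Delta)}(G)\ge Nc\,x,\qquad x:=S_{p,k}(E)-\frac{A_X(E)-m}c-\frac m{Nc}.
\end{equation}

\emph{Step 3: an upper bound for a length.} Let $\psi\colon Z\to Y$ be a log resolution on which $G$ appears, and write $K_Z+\Delta_Z=\psi^*(K_Y+\Delta)$. Let $\Delta'$ be the horizontal part of the positive part of $\Delta_Z$. Then $(Z,\Delta')$ is klt. For divisible $q$, the direct image of $\cO(q(K_{Z/\PP^1}+\Delta'))$ on $\PP^1$ is weakly positive by \cite[Theorem 1.1]{Fuj17}. So it is globally generated.

The negative part of $\Delta_Z$ is exceptional. Hence this direct image is a subsheaf of full rank of the direct image of $\cO_Y(q\mathcal L)$. As sections of $q\mathcal L$, its sections vanish along $G$ to order at least $q(1-A_{(Y,\Delta)}(G))$.

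Put $j:=qNc$, and let $\cE_j^{y}\subset\cE_j$ denote the subsheaf of sections with $\ord_E\ge y$. For large $q$, restriction to the diagonal is surjective on the generic fiber. By \eqref{eq-x}, the bundle
\[
\cE_j^{jx}\otimes\cO\bigl(j(e/c-\nu_k)\bigr)
\]
is therefore generically generated by global sections. This has two consequences. First, the same twist of $\cE_j$ is globally generated, so $A+(e/c-\nu_k)\xi$ is nef. Letting $k\to\infty$ and $c\to\delta_1$, we see that $L_{e/\delta_1}$ is nef. Second, the bundle has nonnegative degree, so
\begin{equation}\label{eq-upper}
\length(\cE_j/\cE_j^{jx})\le j\rho_j\,(e/c+\nu_j-\nu_k).
\end{equation}

\emph{Step 4: a lower bound.} Put $\theta:=1-1/d$ and $j':=\theta j$. Choose an element of $\cE_{j-j',p}$ that does not vanish on the center of $E$. Multiplication by it embeds $\cE_{j'}/\cE_{j'}^{jx}$ in $\cE_j/\cE_j^{jx}$. Choose a basis $(e_i)$ of $\cE_{j',p}$ such that suitable multiples $t^{l_i}e_i$ form a basis of $\cE^{jx}_{j',p}$. Then $ml_i+\ord_E(e_i)\ge jx$, and summing over $i$ gives
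\[
m\cdot\length(\cE_j/\cE_j^{jx})\ge\rho_{j'}\bigl(jx-j'S_{p,j'}(E)\bigr).
\]
Compare this with \eqref{eq-upper} and let $q\to\infty$. Since $\rho_{j'}/\rho_j\to\theta^{d-1}$,
\[
\theta^{d-1}(x-\theta S)\le m\,(e/c+\nu-\nu_k).
\]
Now let $N\to\infty$. Then let $k\to\infty$ along a sequence with $S_{p,k}(E)\to S$, and finally let $c\to\delta_1$. We get
\[
\frac Sd-\frac{A_X(E)-m}{\delta_1}\le\theta^{1-d}\,\frac{em}{\delta_1}.
\]
Here $e\ge0$ because $L_{e/\delta_1}$ is nef. As $\theta^{1-d}<3$, this proves \eqref{eq-arakelov}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The last assertions were proved in Section \ref{sec-pre} and Theorem \ref{thm-lambda}. Put $\tau_0:=e/\delta_1$, so that $w_0=dv\tau_0$.

(1) The class $L_{\tau_0}$ is $f$-ample, and it is nef by Proposition \ref{prop-arakelov}. Hence $L_\tau$ is ample for $\tau>\tau_0$.

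(2) Let $E$ be a prime divisor over a member of $U$. Put
\[
\beta:=A_X(E)-\tfrac u2m(E),\qquad \kappa:=u(\delta_0-1).
\]
By \eqref{eq-base} we have $m(E)\le2\beta/\kappa$. Also $\kappa\le u$ since $\delta_0\le2$, and $\kappa\le e$ since $u\delta_0\le2$. If $E$ is vertical, let $p$ be its image. Otherwise let $p$ be the image of the given klt fiber. In both cases \eqref{eq-arakelov} holds, by Proposition \ref{prop-arakelov} or by Lemma \ref{lem-klt-fiber}. Since $A_X(E)+(3e-1)m(E)=\beta+\frac52e\,m(E)$, we obtain
\[
S_p(E)+\frac{\tau_0}2m(E)\le\tau_0\Bigl(\frac{d\beta}e+\frac{5d+1}2m(E)\Bigr)\le\frac{(6d+1)\tau_0}{\kappa}\,\beta .
\]
Take $\sigma:=(6d+2)\tau_0$. By Lemma \ref{lem-S}, inequality \eqref{eq-criterion} holds with
\[
c:=\frac{(6d+2)\,\kappa}{(7d+1)(6d+1)\,\tau_0}.
\]
We have
\[
c(\sigma-\tau_0)\le\kappa\le u,\qquad c\Bigl(\frac1{\tau_0}-\frac1\sigma\Bigr)=\frac{\kappa}{(7d+1)\tau_0^2}.
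\]
By Theorem \ref{thm-criterion} and \eqref{eq-CM}, $\Lambda_{dv\tau}$ is ample on $U$ when $\tau^2>(7d+1)\tau_0^2/(\delta_0-1)$.

(3) Now $f\colon\cX\to\cC$ is a klt family over $U$. Fix a rational $0<c<\delta_1$. Apply Proposition \ref{prop-boundary} to $f$ and $L_0$, with $b=0$ and with $W$ and $H$ trivial. We obtain a stable family over $\cC$ with relative log canonical class $cL_0^{\boxtimes N}+N(K_{\cX/\cC}-c\mu)$. Here $\mu\to h_f(L_0)=0$ as $k_0\to\infty$.

By Theorem \ref{thm-ksba}, $K+\Delta+\epsilon\cH$ is ample on the universal family of stable pairs for every $\epsilon>0$. Pulling it back along the diagonal, we find that $cL_0+(1+\epsilon)(K_{\cX/\cC}-c\mu)$ is semiample on $\cX$. By \eqref{eq-lambda}, the class $cL_{e/c}+\lambda$ is thus a limit of semiample classes $G_i$ on $\cX$. By (1), these are $\pi$-ample for large $i$.

The class $\langle G_i^{d+1}\rangle_\pi$ is semiample on $U$. Indeed, for any member there are $d+1$ global sections of a multiple of $G_i$ with no common zero on that member. Their resultant, that is, the value on them of the Chow form \cite{KM76}, is a section of a multiple of $\langle G_i^{d+1}\rangle_\pi$ which does not vanish at that point of $U$. It follows that
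\[
h_\pi(cL_{e/c}+\lambda)=\lambda+\frac{c^2}e\vartheta
\]
is a limit of semiample classes. By Theorem \ref{thm-lambda} and \eqref{eq-limit}, $\Lambda_{dv\tau}$ is ample when $u/\tau^2<c^2/e$. Let $c\to\delta_1$. Finally, $\db=2/u$ in this case, which gives the second form of the bound.
\end{proof}

\subsection{Uniformity in the degree}

\begin{lem}\label{lem-gap}
There is a rational number $\delta_0(n_0)\in(1,2]$ such that all members considered in Corollary \ref{cor-uniform} satisfy $\db(f)\ge\delta_0(n_0)$.
\end{lem}

\begin{proof}
Put $a_p:=\lct(X;f^*p)$. Since $K_F\sim0$, a suitable canonical divisor satisfies the equality of divisors
\[
K_X=f^*\Bigl(K_{\PP^1}+\sum_p(1-a_p)p+M_f\Bigr),
\]
where $M_f$ is the moduli divisor. We have $\deg M_f\ge0$. By \cite[Theorem 3.1]{FM00}, $IM_f$ is integral for an integer $I\ge2$ depending only on $n_0$. If a component of $f^*p$ has multiplicity $l$, then $Ila_p\in\mathbb Z$ and $0<a_p\le1/l$. So $a_p$ lies in the set
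\[
\Sigma:=\Bigl\{\frac k{Il}\Bigm|1\le k\le I,\ l\ge1\Bigr\}.
\]
This set accumulates only at zero and has no element in $(1-1/I,1)$.

List the numbers $a_p$ as $a_1\le a_2\le\cdots$, and put $R:=\sum_{i\ge3}(1-a_i)+\deg M_f$. Then $u=a_1+a_2-R$ and $\db=2a_1/u$. If $a_2\le R$, then $\db\ge2$. Otherwise $\db>1$ gives
\[
0<a_2-R<a_1\le a_2 .
\]
Hence $R>0$, and so $1/I\le R<a_2\le1$. It follows that $a_2$ and $R$ lie in finite sets depending only on $I$. The same is then true of $a_1$, because $a_1>a_2-R>0$. Thus $\db$ takes only finitely many values in $(1,2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-uniform}]
Let $F$ be a smooth general fiber and $q:=\binom d2+1$. By \cite{AS95}, $qA|_F$ is base point free. Let $D\sim_\QQ A|_F$ be effective. Intersecting it with $d-2$ general members of $|qA|_F|$ through a point $x$, we get $\operatorname{mult}_xD\le q^{d-2}v$. Therefore
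\[
\delta(F,A|_F)\ge\alpha(F,A|_F)\ge\frac1{q^{d-2}v}.
\]
So we may apply Theorem \ref{main}(2) with $\delta_0=\delta_0(n_0)$ and $w_0\le2d\,q^{d-2}v^2$.
\end{proof}

\section{Optimality}\label{sec-examples}

Both examples have $u=e=1$. Together they prove Theorem \ref{thm-sharp}.

\begin{ex}\label{ex-constant}
Let $d\ge4$. Let $Y\subset\PP^2\times\PP^{d-1}$ be a general hypersurface of bidegree $(2,d)$, and let $H$ and $H'$ be the hyperplane classes. Then $K_Y=-H$. Hypersurfaces with a singularity worse than $A_2$ have codimension at least three. So every fiber of $Y\to\PP^2$ is klt. Fix a line $T\subset\PP^2$, and put
\[
\cC:=\{(x,\ell)\in T\times\check\PP^2\mid x\in\ell\},\qquad
\cX:=\{(y,x,\ell)\in Y\times\cC\mid y\text{ lies over }\ell\}.
\]
The fiber $X$ of $\cX$ over $x\in T$ is the pullback of $Y$ to the blow-up of $\PP^2$ at $x$. The fibers $F$ of $\cX\to\cC$ are the preimages of lines in $Y$. All these are klt by inversion of adjunction, so $\db=2$.

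By adjunction, $K_{\cX/\cC}$ is the pullback of the hyperplane class of $\check\PP^2$. Since $\cC\to\check\PP^2$ is birational, $e=1$ and $(\xi+\lambda)^2=1$ on $\cC$. Thus $\deg\lambda=\frac12$.

Take $A:=jH+H'$. On a member we have
\[
v=d(d-1)j+2,\qquad w_j:=A^d=d\binom d2j^2+2dj\ \ge\ \frac{dvj}2 .
\]
The morphism $\cX\to Y\times T$ is birational and $A$ is pulled back from $Y$. Hence $A=A_{w_j}$ is not ample on $X$, and $A^{d+1}=K_{\cX/T}\cdot A^d=0$ on $\cX$. By \eqref{eq-CM},
\[
\deg\Lambda_w=\tfrac12\bigl(1-w_j^2/w^2\bigr).
\]

It remains to estimate $\delta(F,A|_F)$. Apply Lemma \ref{lem-S} to the contraction $F\to\ell$, which has total dimension $d-1$, and to the nef class $H'$. Here $\tau_0=\frac2{d(d-1)}$ and $\sigma=j+\tau_0$. We get
\[
S_{A|_F}(E)\le\bigl(\tfrac j2+1\bigr)m(E)+2S_p(E).
\]
By Lemma \ref{lem-klt-fiber}, $A_F(E)\ge m(E)+\alpha_0S_p(E)$, where $\alpha_0>0$ is a lower bound for the $\alpha$-invariants of the fibers of $Y\to\PP^2$ with respect to $H'$. So for large $j$ we have $\delta(F,A|_F)\ge\delta_1:=2/(j+2)$ for all $F$.

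With this $\delta_1$, both (1) and (3) of Theorem \ref{main} give the range $w>w_0=dv(j+2)/2$. Both conclusions fail at $w_j$, and $w_j\ge\frac j{j+2}w_0$.
\end{ex}

\begin{ex}\label{ex-negative}
We begin with $d=2$. Let $T=\PP^1$, and let $\eta$ be the class of a point of $T$. Let $\mathcal P\to T$ be the $\PP^2$-bundle with tautological class $H$ and fiber coordinates $x,y\in H^0(H)$ and $z\in H^0(H+\eta)$. Thus $H^2(H+\eta)=0$ and $K_{\mathcal P/T}=-3H-\eta$. Put $\cC:=\PP^1_{s,t}\times T$, and define $\cX\subset\mathcal P\times\PP^1_{s,t}$ by
\[
(sx+ty)z^2+z\,g_2(x,y)+g_3(x,y)=0 .
\]
Here $g_2$ and $g_3$ are binary forms of degrees two and three. Their coefficients are general sections of $\xi+\eta$ and $\xi+2\eta$, respectively.

We check that every surface $X$ in the family $\cX\to T$ is a member of $M$. The seven coefficients form a general section of a bundle on the surface $\cC$, and the global sections of this bundle generate its first jets along $\PP^1_{s,t}$. Consider the cubics with a given smooth point and tangent line. The singular ones have codimension one and the cuspidal ones have codimension two. Those with any singularity other than nodes or a cusp have codimension at least three. For $X$ to be singular at a cusp of a fiber is one more condition, so this does not occur. The fibers over $s=0$ and $t=0$ vary independently, so they are never both singular. Hence $X$ has only singularities of type $A$, and $\lct(X;f^*p)\ge\frac56$ for all $p$.

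The class of $\cX$ is $3H+2\eta+\xi$, so $K_{\cX/T}=-\xi+\eta$. Thus $u=1$, $\db\ge\frac53$ and $\deg\lambda=1$.

The locus $\Sigma=\{x=y=0\}$ is a section of $f$ contained in the smooth locus of $f$. We have $H|_\Sigma=-\eta$ and $\Sigma|_\Sigma=-\xi-\eta$. The sections $x$ and $y$ generate $H-\Sigma$. So $A:=2H-\Sigma$ is $f$-ample, and it is nef on each $X$. On $\cX$ we have $H^3=H^2\xi=-1$, $H^2\eta=1$ and $H\xi\eta=3$. From these we compute
\[
v=A\xi\eta=5,\qquad A^2\eta=3,\qquad A^2\xi=-1,\qquad A^3=-4 .
\]
By \eqref{eq-CM}, $\deg\Lambda_3=\frac13\bigl(4-\frac{40}9\bigr)=-\frac4{27}$, and hence
\[
\deg\Lambda_w=1-\frac{31}{3w^2}.
\]
For $3<w<\sqrt{31/3}$, the class $A_w$ is therefore ample on every member, while $\Lambda_w$ has negative degree.

For general $d$, take the product with a fixed principally polarized Abelian variety $(Z,\Theta)$ of dimension $d-2$, and use the line bundle $jA+\Theta$. Its fiber degree is $v=5j(d-1)!$. The class $jA_{31/10}+\Theta$ is ample on every member, and its volume is
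\[
\frac{31}{20}\,d!\,j^2=\frac{31d}{500(d-1)!}\,v^2 .
\]
The middle expression in \eqref{eq-CM} is unchanged by scaling the polarization and by taking this product. So the CM degree is still negative.
\end{ex}

\end{document}
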